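\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[marginratio=1:1, textheight=620pt, textwidth=444pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\title{Comparing Hecke eigenvalues for $\mathrm{GL}(2)$: the densities $1/6$ and $1/5$}
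\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30, 11F41, 11F66}
\keywords{Hecke eigenvalues, strong multiplicity one, Langlands--Shahidi method}

\begin{document}

\begin{abstract}
Let $\pi_1,\pi_2$ be unitary cuspidal representations of $\GL(2)$ over a number field, neither a twist of the other. We show that $\abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}$ on a set of places of lower Dirichlet density at least $1/6$, outside four explicit families of solvable polyhedral pairs, for which the density is computed. For two non-solvable polyhedral representations the previous bound was $1/13.929$. When one representation is non-solvable polyhedral and the other is solvable polyhedral, or comes from a Hilbert newform of regular weight or parallel weight one, we obtain the optimal bound $1/5$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\pi_1$ and $\pi_2$ be unitary cuspidal automorphic representations of $\GL_2(\mathbb{A}_F)$, where $F$ is a number field. At a finite place $v$ where both are unramified, write $a_v(\pi_i)$ for the sum of the Satake parameters of $\pi_i$. Among these places, consider
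\begin{align*}
S_*^>(\pi_1,\pi_2)&=\{v : \abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}\},\\
S_*(\pi_1,\pi_2)&=\{v : \abs{a_v(\pi_1)}\neq\abs{a_v(\pi_2)}\}.
\end{align*}
Both sets are empty if $\pi_1$ and $\pi_2$ are twist-equivalent. How small can their lower Dirichlet densities $\ld$ be otherwise?

This question descends from the strong multiplicity one theorem \cite{JS} and its density versions, due to Ramakrishnan \cite{Ra94} and Walji \cite{Wa}. Wong \cite{Wo} proved that $\ld(S_*)\geq 1/10.76$, and other comparisons of Hecke eigenvalues were made by Chiriac and Jorza \cite{CJ}. For $S_*^>$, the best result we know of is Tsang's \cite[Theorem 1.1]{Ts}: one always has $\ld(S_*^>)\geq 1/16$, with equality for a tetrahedral pair, and $\ld(S_*^>)\geq 1/13.929$ if both representations are non-solvable polyhedral (that is, not dihedral, tetrahedral or octahedral).

We show that a density below $1/6$ occurs only for very special pairs. If $\pi$ is tetrahedral or octahedral, let $E(\pi)/F$ be the extension cut out by its projective image modulo the normal Klein four-group. It is a cyclic cubic extension or an $S_3$-extension, respectively.

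\begin{thm}\label{thm:sixth}
Suppose that $\pi_1$ and $\pi_2$ are not twist-equivalent. Then
\[
\ld(S_*^>(\pi_1,\pi_2))\geq\frac16
\]
outside the following cases, in each of which the Dirichlet density exists.
\begin{enumerate}[(a)]
\item Both are tetrahedral and $E(\pi_1)=E(\pi_2)$. The density is $1/16$.
\item Both are octahedral and $E(\pi_1)=E(\pi_2)$. The density is $5/32$.
\item $\pi_2$ is octahedral, and $\pi_1$ is dihedral with projective image cutting out $E(\pi_2)$. The density is $1/8$.
\item Both are induced from one quadratic extension. The density is given by \eqref{eq:sameK}.
\end{enumerate}
In particular, the bound $1/6$ holds whenever $\pi_1$ or $\pi_2$ is non-solvable polyhedral.
\end{thm}

In the last assertion, no constant above $1/5$ is possible, because of conjugate icosahedral forms (Section \ref{subsec:ico}). Our second theorem reaches this constant. Put $\Sigma_i=\Sym^4\pi_i\otimes\omega_i^{-2}$, where $\omega_i$ is the central character of $\pi_i$. Call a representation \emph{holomorphic} if $F$ is totally real and, up to twist, it is generated by a holomorphic Hilbert newform whose weights are all at least $2$ or all equal to $1$. Over $\QQ$ this covers every holomorphic newform.

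\begin{thm}\label{thm:fifth}
Suppose that $\pi_1$ and $\pi_2$ are not twist-equivalent and that at least one of them is non-solvable polyhedral. Assume one of the following:
\begin{enumerate}[(i)]
\item $\pi_1$ or $\pi_2$ is solvable polyhedral;
\item $\pi_1$ or $\pi_2$ is holomorphic;
\item $\Sigma_1\simeq\Sigma_2$.
\end{enumerate}
Then
\[
\ld(S_*^>(\pi_1,\pi_2))\geq\frac15,
\]
with equality if and only if $\Sigma_1\simeq\Sigma_2$. Equality occurs over $\QQ$.
\end{thm}

\begin{remark}
(a) Both theorems are unconditional. In (i) and (ii) the other representation may be, for instance, a Maass form for which the Ramanujan conjecture is unknown.

(b) Adding the bounds for $(\pi_1,\pi_2)$ and $(\pi_2,\pi_1)$ gives $\ld(S_*)\geq 1/3$ whenever one representation is non-solvable polyhedral, and the sharp bound $2/5$ in the setting of Theorem \ref{thm:fifth}. For two non-solvable polyhedral representations, \cite{Ts} has $1/6.965$, and $2/9$ if the symmetric sixth powers are automorphic.

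(c) We expect the bound $1/5$ to hold without (i)--(iii), but we do not prove this. For two non-holomorphic, non-solvable polyhedral representations with $\Sigma_1\not\simeq\Sigma_2$, our bound is $1/6$. Section \ref{subsec:limit} shows that the moments used in that case cannot give more.
\end{remark}

Following \cite{Wa,Wo,Ts}, we study the moments of $A_v=\abs{a_v(\pi_1)}^2-1$ and $B_v=\abs{a_v(\pi_2)}^2-1$. The obstacle identified in \cite{Ts} is the mean of $A_v^3B_v$. We prove that it exists and is non-negative, by applying Shahidi's non-vanishing theorem to a Levi subgroup of $E_7$. The idea of inserting $\Sym^4$ into an exceptional group is due to Kim and Shahidi \cite{KS}, who used $E_8$ to study $\Sym^9$. We then replace the Cauchy--Schwarz inequality by polynomial minorants of Chebyshev--Markov type. Such arguments were applied to Hecke eigenvalues by Serre \cite{Se}, and to pairs of forms by Blomer, Brumley and Radziwi\l\l{} \cite[Theorem 3.7]{BBR}, who also separate the case of equal symmetric fourth powers. For Theorem \ref{thm:fifth} we condition on $A_v$ and let the minorant depend on its value.

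Section \ref{sec:background} collects the results we quote. Section \ref{sec:nonsolvable} treats two non-solvable polyhedral representations. Section \ref{sec:mixed} completes the proof of Theorem \ref{thm:fifth}, and Section \ref{sec:solvable} that of Theorem \ref{thm:sixth}. Section \ref{sec:examples} contains examples.

\section{Notation and background}\label{sec:background}
From now on $\pi_1$ and $\pi_2$ are not twist-equivalent. Let $T$ be a finite set of places, containing the infinite and ramified ones, which we enlarge when needed. For a sequence $c=(c_v)_{v\notin T}$ put
\[
\MM_s(c)=\frac{\sum_{v\notin T}c_vNv^{-s}}{\sum_{v\notin T}Nv^{-s}},\qquad
\MM(c)=\lim_{s\to1^+}\MM_s(c),
\]
when these exist. Thus $\ld(S)=\liminf_{s\to1^+}\MM_s(\mathbf 1_S)$. We write $\delta(S)$ when the limit exists.

\subsection{Symmetric powers}
Let $\alpha_v$ and $\beta_v$ be the ratios of the two Satake parameters of $\pi_1$ and of $\pi_2$, each defined up to inversion. By unitarity, each has absolute value $1$ or is a positive real number, and
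\[
A_v=1+\alpha_v+\alpha_v^{-1}\geq-1,\qquad B_v=1+\beta_v+\beta_v^{-1}\geq-1.
\]
Outside $T$, the set $S_*^>=S_*^>(\pi_1,\pi_2)$ is given by $A_v>B_v$. Define polynomials $P_k$ by $P_k(1+z+z^{-1})=\sum_{\abs j\leq k}z^j$, so that
\[
P_1(x)=x,\qquad P_2(x)=x^2-x-1,\qquad P_3(x)=x^3-2x^2-x+1 .
\]

The lifts $\Pi_i=\Ad(\pi_i)$ and $\Sigma_i$ are automorphic on $\GL_3$ and $\GL_5$ \cite{GJ,Kim}. They are self-dual with trivial central character, and $a_v(\Pi_1)=A_v$, $a_v(\Sigma_1)=P_2(A_v)$. The representation $\Pi_i$ is cuspidal if and only if $\pi_i$ is not dihedral \cite{GJ}, and $\Sigma_i$ is cuspidal if and only if $\pi_i$ is non-solvable polyhedral \cite{KS}. Our standing assumption gives $\Pi_1\not\simeq\Pi_2$ \cite[Theorem 4.1.2]{Ra00}. Finally, the exponent $1/9$ towards the Ramanujan conjecture \cite{KS} gives
\[
R_v:=\max\bigl(\abs{\alpha_v}^{\pm1},\abs{\beta_v}^{\pm1}\bigr)\leq Nv^{2/9}.
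\]

\subsection{Rankin--Selberg $L$-functions}
For unitary cuspidal representations $\tau,\tau'$ of general linear groups, $L^T(s,\tau\times\tau')$ converges absolutely for $\Re s>1$ and continues meromorphically. At $s=1$ it has a simple pole if $\tau'\simeq\widetilde\tau$, and is otherwise holomorphic and non-zero \cite{JS,Sh81}. The next lemma converts such information into means.

\begin{lem}\label{lem:mean}
Let $L(s)=\prod_{v\notin T}\prod_{j=1}^d(1-\gamma_{v,j}Nv^{-s})^{-1}$, where $\abs{\gamma_{v,j}}\leq R_v^4$, and put $c_v=\sum_j\gamma_{v,j}$. The product converges absolutely for $\Re s>1$. If $L$ is meromorphic at $s=1$, then $\MM(c)=-\ord_{s=1}L(s)$.
\end{lem}
\begin{proof}
If $\abs{\alpha_v}\neq1$, then $\pi_1$ is non-solvable polyhedral and $0<\alpha_v^{\pm2}\leq P_2(A_v)$. Moreover
\[
\sum_v P_2(A_v)^2Nv^{-s}\leq\log L^T(s,\Sigma_1\times\Sigma_1)<\infty\qquad(s>1).
\]
The same applies to $\beta_v$. Hence $\sum_v R_v^4Nv^{-s}$ converges for $s>1$. Since $R_v^4/Nv\leq Nv^{-1/9}$, the higher prime powers contribute
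\[
O\Bigl(\sum_v R_v^8Nv^{-2}\Bigr)=O\Bigl(\sum_vR_v^4Nv^{-10/9}\Bigr)=O(1)
\]
to $\log L(s)$, uniformly for $\Re s>1$. Both assertions follow.
\end{proof}

\subsection{Langlands--Shahidi $L$-functions}
Let $\mathbf M\mathbf N$ be a maximal parabolic subgroup of a split semisimple group over $F$. The dual group of $\mathbf M$ acts on the Lie algebra of the dual unipotent radical. Grading by the coefficient of the omitted simple root decomposes this action as $r_1\oplus\dots\oplus r_m$.

\begin{thm}[{Langlands \cite{La}, Shahidi \cite[Theorem 5.1]{Sh81}; see also \cite{Sh88}}]\label{thm:Shahidi}
Let $\tau$ be a globally generic unitary cuspidal representation of $\mathbf M(\mathbb A_F)$. For $T$ large enough, the product
\[
\prod_{j=1}^mL^T(1+js,\tau,r_j),
\]
defined for $\Re s$ large, continues meromorphically to $\CC$ and does not have a zero at $s=0$.
\end{thm}

No temperedness is assumed here. The reciprocal of the product occurs in the Whittaker coefficient of an Eisenstein series, which is holomorphic on the unitary axis.

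\subsection{Solvable polyhedral representations}\label{subsec:poly}
A solvable polyhedral $\pi$ corresponds to an irreducible representation $W_F\to\GL_2(\CC)$. Its adjoint may be taken to have values in $\SO(3)$, and the closure $G$ of the image is $A_4$ (tetrahedral), $S_4$ (octahedral), or $D_n$ with $2\leq n\leq\infty$ (dihedral). Here $D_n$ has order $2n$ and $D_\infty=\mathrm O(2)$. The trace of Frobenius in $\SO(3)$ is $a_v(\Ad(\pi))$.

Call a subgroup $C\subset D_n$ of index $2$ \emph{axial} if it is cyclic or a circle. There are three such subgroups when $n=2$, and one otherwise. They correspond to the quadratic extensions from which $\pi$ is induced. The trace is $-1$ outside $C$, and it is $1+2\cos2\pi u$ at $u\in C\subset\RR/\ZZ$.

For the other groups, the trace is distributed as follows, where $V$ is the normal Klein four-group.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
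\text{trace}&-1&0&1&3\\\hline
A_4&1/4&2/3&0&1/12\\
S_4&3/8&1/3&1/4&1/24\\
V&3/4&0&0&1/4\\
\text{another coset of $V$ in $A_4$}&0&1&0&0\\
\text{an odd coset of $V$ or $A_4$ in $S_4$}&1/2&0&1/2&0
\end{array}
\end{equation}
We shall also meet $A_5\subset\SO(3)$. There the traces $-1,0,3$ have probabilities $1/4,1/3,1/60$, and each of $(1\pm\sqrt5)/2$ has probability $1/5$.

\section{Both $\pi_1$ and $\pi_2$ are non-solvable polyhedral}\label{sec:nonsolvable}
In this section $\Pi_1,\Pi_2,\Sigma_1,\Sigma_2$ are all cuspidal. Parts (i)--(iii) of the next lemma are known (compare \cite[Lemma 3.1]{Ts}); the point is (iv).

\begin{lem}\label{lem:moments}
The following means exist.
\begin{enumerate}[(i)]
\item $\MM(A^k)=\MM(B^k)=0,1,1,3$ for $k=1,2,3,4$, respectively.
\item $\MM(AB)=\MM(A^2B)=\MM(AB^2)=0$.
\item $\MM(A^2B^2)=1$ if $\Sigma_1\not\simeq\Sigma_2$.
\item $\MM(A^3B)\geq0$ and $\MM(AB^3)\geq0$.
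\end{enumerate}
\end{lem}

Part (iv) rests on an $L$-function of degree $30$.

\begin{lem}\label{lem:E7}
The function $L^T(s,\wedge^2\Sigma_1\times\Pi_2)$ continues meromorphically to $\CC$ and does not have a zero at $s=1$.
\end{lem}
\begin{proof}
In the split adjoint group of type $E_7$, omit the fifth simple root in Bourbaki's numbering. The resulting Levi subgroup $\mathbf M$ has root system of type $\mathsf A_4\times\mathsf A_2$ and centre $\mathbb G_m$, and its adjoint quotient is $\PGL_5\times\PGL_3$. By Hilbert's Theorem 90, the quotient map is surjective on rational and adelic points. As $\Sigma_1$ and $\Pi_2$ have trivial central characters, their outer tensor product pulls back to a unitary cuspidal representation $\tau$ of $\mathbf M(\mathbb A_F)$. It is globally generic, because cuspidal representations of $\GL_n$ are.

For this parabolic $m=3$ (see the tables in \cite{Sh88}). Up to dualising individual factors, the pullbacks of $r_1,r_2,r_3$ to $\SL_5(\CC)\times\SL_3(\CC)$ are
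\[
\wedge^2\CC^5\otimes\CC^3,\qquad\CC^5\otimes\CC^3,\qquad\CC^5.
\]
Their dimensions add up to $50=63-10-3=\dim\mathbf N$. Duals do not affect the $L$-functions, since $\Sigma_1$ and $\Pi_2$ are self-dual. By Theorem \ref{thm:Shahidi},
\[
L^T(1+s,\wedge^2\Sigma_1\times\Pi_2)\,L^T(1+2s,\Sigma_1\times\Pi_2)\,L^T(1+3s,\Sigma_1)
\]
is meromorphic, without a zero at $s=0$. The last two factors are meromorphic on $\CC$ and holomorphic at $s=0$. The claim about the first factor follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Apply Lemma \ref{lem:mean} to the Rankin--Selberg products of $1,\Pi_1,\Sigma_1,\Pi_2,\Sigma_2$. It shows that
\[
1,\quad A,\quad P_2(A),\quad B,\quad P_2(B)
\]
are orthonormal for the pairing $\MM(cc')$, except that $\MM(P_2(A)P_2(B))=1$ when $\Sigma_1\simeq\Sigma_2$. Since $x^2=1+x+P_2(x)$, this gives (i)--(iii).

The exterior square of the Satake class of $\Sigma_1$ has eigenvalues $\alpha_v^{j+k}$ with $-2\leq j<k\leq2$. These are at most $R_v^3$ in absolute value, and their sum is $P_3(A_v)+P_1(A_v)=A_v^3-2A_v^2+1$. Lemmas \ref{lem:mean} and \ref{lem:E7} therefore give
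\[
\MM\bigl((A^3-2A^2+1)B\bigr)=-\ord_{s=1}L^T(s,\wedge^2\Sigma_1\times\Pi_2)\geq0 .
\]
By (i) and (ii), the left side is $\MM(A^3B)$. Exchanging $\pi_1$ and $\pi_2$ completes the proof.
\end{proof}

Here is the part of our two theorems that concerns such pairs in general.

\begin{thm}\label{thm:nonsolvable}
Let $\pi_1,\pi_2$ be non-solvable polyhedral and not twist-equivalent.
\begin{enumerate}[(i)]
\item If $\Sigma_1\not\simeq\Sigma_2$, then $\ld(S_*^>)\geq1/6$.
\item If $\Sigma_1\simeq\Sigma_2$, then $\delta(S_*^>)$ exists and equals $1/5$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $Z_v=A_v-B_v$. In both cases Lemma \ref{lem:moments} gives $\MM(Z)=\MM(Z^3)=0$ and $\MM(Z^2)=2$.

\textbf{Case (i).} Here
\[
\MM(Z^4)=3+6+3-4\MM(A^3B)-4\MM(AB^3)\leq12 .
\]
Let
\[
q(t)=\tfrac14t(t+1)^2(3-2t)=\tfrac14(3t+4t^2-t^3-2t^4).
\]
Then $q(t)\leq0$ for $t\leq0$, and $1-q(t)=\frac14(t-1)^2(2t^2+5t+4)\geq0$ for all real $t$. So $q(t)\leq\mathbf 1_{t>0}$, and
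\[
\ld(S_*^>)\geq\MM\bigl(q(Z/\sqrt6)\bigr)\geq\frac14\Bigl(4\cdot\frac26-2\cdot\frac{12}{36}\Bigr)=\frac16 .
\]

\textbf{Case (ii).} We compare Satake parameters, in the spirit of Ramakrishnan's study of equal symmetric cubes \cite{Ra15}. For $v\notin T$ we have an equality of multisets
\[
\{\alpha_v^{\pm1},\alpha_v^{\pm2}\}=\{\beta_v^{\pm1},\beta_v^{\pm2}\}.
\]
Suppose $Z_v\neq0$, so that $\beta_v\neq\alpha_v^{\pm1}$. Then $\beta_v=\alpha_v^{\pm2}$ and $\alpha_v=\beta_v^{\pm2}$, whence $\alpha_v^3=1$ or $\alpha_v^5=1$. The first possibility would put $\beta_v$ in $\{\alpha_v^{\pm1}\}$. Thus $\alpha_v$ is a primitive fifth root of unity, and $Z_v=\pm\sqrt5$. Consequently
\[
\mathbf 1_{Z_v>0}=\frac{Z_v^2+\sqrt5\,Z_v}{10}\qquad(v\notin T),
\]
and the right side has mean $1/5$.
\end{proof}

\section{One of $\pi_1$ and $\pi_2$ is solvable polyhedral or holomorphic}\label{sec:mixed}
In this section $\pi_1$ is solvable polyhedral or holomorphic, $\pi_2$ is non-solvable polyhedral, and $\Sigma_1\not\simeq\Sigma_2$. We bound the densities for both orders of the pair.

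\begin{lem}\label{lem:group}
There are a closed subgroup $G\subset\SO(3)$, equal to $D_n$, $A_4$, $S_4$, $A_5$ or $\SO(3)$, and conjugacy classes $g_v$ in $G$ with $\tr g_v=A_v$, such that the following holds. For each irreducible representation $r$ of $G$, the classes $r(g_v)$ are the Satake classes, at almost all $v$, of a unitary cuspidal representation $\tau_r$. It is trivial only if $r$ is trivial, and it is isomorphic to neither $\Pi_2$ nor $\Sigma_2$.
\end{lem}
\begin{proof}
If $\pi_1$ is solvable polyhedral, take $G$ as in Section \ref{subsec:poly}, with its Frobenius classes. Each $r$ of dimension at most $2$ is a character or is induced from a character of a subgroup of index $2$, so $\tau_r$ exists \cite[\S12]{JL}. The remaining $r$ give $\Pi_1$ and, for $S_4$, also $\Pi_1\otimes\eta$, with $\eta$ the sign character. The latter has central character $\eta\neq1$, so it is not $\Pi_2$.

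Now let $\pi_1$ be holomorphic and non-solvable polyhedral. If its weights are at least $2$, all its symmetric powers are cuspidal automorphic, by Newton and Thorne \cite[Theorem A]{NT}. Applying the bound $Nv^{1/2}$ for Satake parameters \cite{JS} to them gives $\abs{\alpha_v}=1$. Take $G=\SO(3)$. The $\tau_r$ are the representations $\Sym^{2k}\pi_1\otimes\omega_1^{-k}$, and those of degrees $3$ and $5$ are $\Pi_1$ and $\Sigma_1$.

In weight one, after twisting, $\pi_1$ corresponds to an icosahedral Artin representation $\rho$ \cite{DS,RT}, and we take $G=A_5$. Conjugating the newform by an automorphism of $\CC$ that moves $\sqrt5$ gives another newform \cite{Shi}, with representations $\pi_1'$ and $\rho'$. The non-trivial irreducible representations of $A_5$ have dimensions $3,3,5,4$. The first three give $\Pi_1$, $\Ad(\pi_1')$ and $\Sigma_1$. The last is the tensor product of the two $2$-dimensional irreducible representations of $\SL_2(\mathbb F_5)$, hence a twist of $\rho\otimes\rho'$. It gives a twist of $\pi_1\boxtimes\pi_1'$, which is cuspidal by \cite[Theorem M]{Ra00}. Finally, $\Ad(\pi_1')\simeq\Pi_2$ would force $\Sigma_2\simeq\Sigma_1$, because $A_5$ has only one irreducible representation of dimension $5$.
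\end{proof}

\begin{lem}\label{lem:limit}
Every sequence $s\to1^+$ has a subsequence along which the distribution of $(A_v,B_v)$ under $\MM_s$ converges weakly to that of a random point $(x,y)\in[-1,3]\times[-1,\infty)$. Any such limit has these properties.
\begin{enumerate}[(i)]
\item The variable $x$ is distributed as the trace of a Haar-random element of $G$.
\item $\EE(y\mid x)=0$ and $\EE(y^2\mid x)=1$.
\item The non-negative function $c(x)=\EE(P_2(y)^2\mid x)$ satisfies $\EE\,c(x)\leq1$.
\item If $G=A_4$, then $c(0)\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
As in Section \ref{sec:nonsolvable}, $\MM(P_2(B)^2)=1$ and $\MM(B^4)=3$. Hence the distributions are tight, and the means of $f(A)B^j$ pass to the limit for continuous $f$ and $j\leq2$. Fatou's lemma for weak convergence gives (iii).

If $f$ is a polynomial, $f(\tr g)$ is a finite linear combination of irreducible characters of $G$. By Lemmas \ref{lem:mean} and \ref{lem:group},
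\[
\MM(f(A))=\int_Gf(\tr g)\,dg,\qquad\MM(f(A)B)=\MM(f(A)P_2(B))=0 .
\]
Polynomials are dense in $C[-1,3]$, so (i) and (ii) follow.

If $G=A_4$, let $\xi$ be a cubic character of $G$, viewed as a Hecke character. Then $\mathbf 1_{A_v=0}=(2-\xi(v)-\xi^2(v))/3$. Comparing central characters shows that $\Sigma_2\otimes\xi^j\not\simeq\Sigma_2$ for $j=1,2$. Hence $\MM(\mathbf 1_{A=0}P_2(B)^2)=2/3$. As $A_v\in\{-1,0,3\}$, the indicator is a continuous function of $A_v$, and Fatou's lemma gives $\frac23c(0)\leq\frac23$.
\end{proof}

We apply the following inequalities to the conditional distribution of $y$ given $x=t$.

\begin{lem}\label{lem:tails}
Let $y\geq-1$ be a random variable with $\EE y=0$, $\EE y^2=1$ and $c=\EE P_2(y)^2<\infty$. Then
\begin{align}
\PP(y>t)&\geq\frac{t^2}{1+t^2}&&(t\leq0),\label{eq:up1}\\
\PP(y<t)&\geq h(t):=\max\Bigl(\frac t{1+t},\frac{t^2}{1+t^2}\Bigr)&&(t\geq0),\label{eq:down1}\\
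\PP(y>t)&\geq\frac{33-17t-12t^2}{256}-\frac c{64}&&(0\leq t\leq1),\label{eq:up2}\\
\PP(y<t)&\geq\frac{15+26t-31t^2+10t^3-t^4}{49}-\frac c{49}&&(-1\leq t\leq3).\label{eq:down2}
\end{align}
\end{lem}
\begin{proof}
The first two follow from Cantelli's inequality, together with Markov's inequality for $y+1$. For the others, note that $c=\EE(y^4-2y^3)$.

For \eqref{eq:up2}, put
\[
u=(y-t)(y+1),\qquad w=\tfrac{21}4+4t+(3-t)y-y^2 .
\]
The function $w$ is concave in $y$ and positive at $y=-1$ and $y=t$. So $uw\leq0$ for $-1\leq y\leq t$. For all $y$,
\[
w+\frac49u=-\frac59y^2+\frac{31-13t}9y+\frac{21}4+\frac{32t}9
\leq\frac{(31-13t)^2}{180}+\frac{21}4+\frac{32t}9<\frac{32}3,
\]
where by convexity the last step need only be checked at $t=0,1$. For $y>t$ we have $u>0$, and so $uw\leq u(\frac{32}3-\frac49u)\leq64$. Thus $uw\leq64\cdot\mathbf 1_{y>t}$. Now $uw$ is $-y^4+2y^3$ plus a quadratic in $y$, and expanding gives
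\[
\EE(uw)=-c+(1-t)\bigl(\tfrac{21}4+4t\bigr)+3-3t+t^2=-c+\tfrac14(33-17t-12t^2).
\]

For \eqref{eq:down2}, put $z=t-y$ and $p=z(4-z)(3-t-y)^2$. If $z\leq0$, then $p\leq0$. If $z>0$, then $y\geq-1$ and $t\leq3$ give $z\leq4$ and $\abs{3-t-y}\leq5-z$. The arithmetic--geometric mean inequality for $\frac{10}3z$, $\frac43(4-z)$, $5-z$, $5-z$ then yields
\[
p\leq z(4-z)(5-z)^2\leq\frac9{40}\Bigl(\frac{23}6\Bigr)^4<49 .
\]
So $p\leq49\cdot\mathbf 1_{y<t}$. Again $p$ is $-y^4+2y^3$ plus a quadratic in $y$, and
\[
\EE p=-c+(3-t)(5-3t)+t(4-t)\bigl(1+(3-t)^2\bigr)=-c+15+26t-31t^2+10t^3-t^4 .\qedhere
\]
\end{proof}

For dihedral groups we need to average $h$, which we extend by $h(t)=0$ for $t<0$.

\begin{lem}\label{lem:circle}
Let $C\subset\RR/\ZZ$ be the closed subgroup of order $n$, where $2\leq n\leq\infty$ and $n\neq3$. The average of $h(1+2\cos2\pi u)$ over $u\in C$ exceeds $2/5$.
\end{lem}
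\begin{proof}
The function $h(1+2\cos2\pi u)$ is concave on $[0,\frac14]$, since $t^2/(1+t^2)$ is increasing and concave for $t\geq1$. It is also concave on $[\frac14,\frac13]$, where it equals $1-\frac14\sec^2\pi u$. It therefore dominates the even, periodic, piecewise linear function $\phi$ that interpolates its values $\frac9{10},\frac45,\frac12,0,0$ at $u=0,\frac16,\frac14,\frac13,\frac12$.

The integral of $\phi$ is $13/30$, which settles $n=\infty$. Let $\Delta_j$ be the jumps of $\phi'$, at the points $u_j\in\RR/\ZZ$. The positive jumps sum to $12$ and the negative ones to $-12$. The Fourier series of $\phi$ gives
\[
\frac1n\sum_{u\in C}\phi(u)=\frac{13}{30}-\frac1{2n^2}\sum_j\Delta_j\,b(\{nu_j\})\geq\frac{13}{30}-\frac3{2n^2},
\]
where $b(u)=u^2-u+\frac16$ takes values in $[-\frac1{12},\frac16]$ on $[0,1]$. This exceeds $2/5$ for $n\geq7$. For $n=2,4,5,6$ the averages of $\phi$ are $\frac9{20},\frac{19}{40},\frac{113}{250},\frac5{12}$.
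\end{proof}

\begin{thm}\label{thm:mixed}
Let $\pi_1$ be solvable polyhedral or holomorphic, let $\pi_2$ be non-solvable polyhedral, and suppose $\Sigma_1\not\simeq\Sigma_2$. Then
\[
\ld(S_*^>(\pi_1,\pi_2))>\frac15\qquad\text{and}\qquad\ld(S_*^>(\pi_2,\pi_1))>\frac15 .
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:limit} to a sequence realising the lower density in question. The sets $\{y<x\}$ and $\{y>x\}$ are open. It therefore suffices to show that each has probability greater than $1/5$ under every limit distribution.

\textbf{The case $G=D_n$.} Since $\PP(x=-1)\geq1/2$, \eqref{eq:up1} gives $\PP(y>x)\geq1/4$. If $n\neq3$, then \eqref{eq:down1} and Lemma \ref{lem:circle} give $\PP(y<x)>1/5$. If $n=3$, use \eqref{eq:down1} at $x=3$ and \eqref{eq:down2} at $x=0$, with Lemma \ref{lem:limit}(iii):
\[
\PP(y<x)\geq\tfrac16\cdot\tfrac9{10}+\tfrac13\cdot\tfrac{15}{49}-\tfrac1{49}>0.23 .
\]

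\textbf{The cases $G=A_4,S_4,A_5$.} Use \eqref{eq:up1} for $x<0$, \eqref{eq:down1} for $x>0$, and \eqref{eq:up2} and \eqref{eq:down2} for $x=0$. With Lemma \ref{lem:limit}(iii) and (iv), we obtain these lower bounds, all greater than $1/5$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
G&\PP(y>x)&\PP(y<x)\\\hline
A_4&\frac18+\frac23\bigl(\frac{33}{256}-\frac1{64}\bigr)=\frac{77}{384}
&\frac3{40}+\frac23\cdot\frac{14}{49}>0.26\\
S_4&\frac3{16}+\frac{11}{256}-\frac1{64}=\frac{55}{256}
&\frac3{80}+\frac18+\frac4{49}>0.24\\
A_5&\frac18+\frac{5-\sqrt5}{50}+\frac{11}{256}-\frac1{64}>0.207
&\frac3{200}+\frac{5+\sqrt5}{50}+\frac4{49}>0.24
\end{array}
\]

\textbf{The case $G=\SO(3)$.} Here $x=1+2\cos\theta$, where $\theta$ has density $(1-\cos\theta)/\pi$ on $[0,\pi]$. For $k=0,1,2$, the function $x^k(1-\cos\theta)$ has primitive
\[
\theta-\sin\theta,\qquad\sin\theta-\tfrac12\sin2\theta,\qquad\theta-\tfrac13\sin3\theta,
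\]
respectively. Evaluating at $\theta=\pi,\frac{3\pi}4,\frac{2\pi}3,\frac\pi2,0$ gives the following values of $\pi\,\EE(x^k\mathbf 1_{x\in J})$, with errors below $10^{-4}$.
\[
\begin{array}{l|rrr}
J&k=0&k=1&k=2\\\hline
J_1=[-1,1-\sqrt2]&1.4925&-1.2071&1.0211\\
J_2=[1-\sqrt2,0]&0.4207&-0.0919&0.0261\\
J_3=[0,1]&0.6576&0.2990&0.1903\\
J_4=[1,3]&0.5708&1.0000&1.9041
\end{array}
\]
We shall use the inequality $t^2/(1+t^2)\geq2rt-r^2(1+t^2)$, valid for all real $r,t$.

For $\PP(y>x)$, apply \eqref{eq:up1} on $J_1$ with $r=-1/2$. Apply \eqref{eq:up2} with $t=0$ on $J_2$, where $y>0$ implies $y>x$, and with $t=x$ on $J_3$. The terms involving $c(x)$ cost at most $1/64$ in total. What remains to be integrated is
\[
-x-\frac{1+x^2}4\ \text{ on }J_1,\qquad\frac{33}{256}\ \text{ on }J_2,\qquad\frac{33-17x-12x^2}{256}\ \text{ on }J_3 .
\]
Rounding each integral down, we get
\[
\PP(y>x)\geq\frac{0.578+0.054+0.055}\pi-\frac1{64}>0.203 .
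\]

For $\PP(y<x)$, apply \eqref{eq:down2} on $J_2\cup J_3$, and \eqref{eq:down1} on $J_4$ with $r=2/5$. We have $10x^3-x^4\geq-5x^2$ on $J_2$, and $10x^3-x^4\geq9x^3\geq12x^2-4x$ on $J_3$. So we integrate
\[
\frac{15+26x-36x^2}{49}\ \text{ on }J_2,\qquad\frac{15+22x-19x^2}{49}\ \text{ on }J_3,\qquad\frac{4x}5-\frac{4(1+x^2)}{25}\ \text{ on }J_4,
\]
and find
\[
\PP(y<x)\geq\frac{0.060+0.261+0.403}\pi-\frac1{49}>0.21 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fifth}]
If $\Sigma_1\simeq\Sigma_2$, both are cuspidal, and Theorem \ref{thm:nonsolvable}(ii) gives density exactly $1/5$. Otherwise Theorem \ref{thm:mixed} applies, after exchanging the two representations if necessary. A pair with equality is given in Section \ref{subsec:ico}.
\end{proof}

\section{Both $\pi_1$ and $\pi_2$ are solvable polyhedral}\label{sec:solvable}
Let $G_i\subset\SO(3)$ be the group attached to $\pi_i$ in Section \ref{subsec:poly}, and let $H\subset G_1\times G_2$ be the closure of the image of $W_F$. Write $x,y$ for the traces of the two components of a Haar-random element $(g_1,g_2)\in H$.

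The $L$-function of a non-trivial irreducible unitary representation of $W_F$ is holomorphic and non-zero at $s=1$ \cite{We}. Hence the Frobenius classes are equidistributed in $H$ for Dirichlet density. The boundary of $\{x>y\}$ has measure zero, because $x-y$ is real analytic on each component of $H$. Therefore
\[
\delta(S_*^>)=\PP(x>y).
\]
By Goursat's lemma, $H$ is the fibre product of $G_1$ and $G_2$ over a common quotient $Q=G_1/N_1=G_2/N_2$. Given their image in $Q$, the elements $g_1,g_2$ are independent and uniform on cosets of $N_1,N_2$.

Suppose that $\pi_1,\pi_2$ are induced from Hecke characters $\psi_1,\psi_2$ of one quadratic extension $K/F$, with non-trivial automorphism $\sigma$. Let $\Gamma\subset S^1\times S^1$ be the closure of the image of $(\psi_1/\psi_1^\sigma,\psi_2/\psi_2^\sigma)$, with Haar probability measure $\mu_\Gamma$. Since $x=y=-1$ on $W_F\setminus W_K$, we get
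\begin{equation}\label{eq:sameK}
\delta(S_*^>)=\tfrac12\,\mu_\Gamma\{(z_1,z_2):\Re z_1>\Re z_2\}.
\end{equation}
The other pairs are covered by the following more precise form of Theorem \ref{thm:sixth}.

\begin{thm}\label{thm:solvable}
Let $\pi_1,\pi_2$ be solvable polyhedral and not twist-equivalent.
\begin{enumerate}[(i)]
\item If at most one is dihedral, then $\delta(S_*^>)>1/5$, except in cases (a), (b), (c) of Theorem \ref{thm:sixth}, where it is $1/16$, $5/32$, $1/8$, respectively.
\item If both are dihedral and they cannot be induced from a common quadratic extension, then $\delta(S_*^>)\geq3/16$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{Neither is dihedral.} We cannot have $Q=G_1=G_2$: automorphisms of $A_4$ and $S_4$ preserve the trace, so this would give $\Pi_1\simeq\Pi_2$. For the remaining common quotients, \eqref{eq:table} gives
\[
\renewcommand{\arraystretch}{1.35}
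\begin{array}{c|cc|c|c|ccc}
(G_1,G_2)&\multicolumn{2}{c|}{(A_4,A_4)}&(A_4,S_4)&(S_4,A_4)&\multicolumn{3}{c}{(S_4,S_4)}\\\hline
Q&1&\ZZ/3&1&1&1&\ZZ/2&S_3\\
\PP(x>y)&\frac{35}{144}&\frac1{16}&\frac{95}{288}&\frac{101}{288}&\frac{197}{576}&\frac{71}{288}&\frac5{32}
\end{array}
\]
For example, the last entry is $\frac16\cdot\frac3{16}+\frac13\cdot0+\frac12\cdot\frac14$. The quotients $\ZZ/3$ and $S_3$ occur exactly when $E(\pi_1)=E(\pi_2)$.

\textbf{Exactly one is dihedral.} Now $Q$ is $1$, $\ZZ/2$ or $S_3$. In the last case the dihedral group is $D_{3m}$ with $m$ finite. The elements outside its axial subgroup $C$ then map to transpositions, and $k/3m\in C$ maps to the identity exactly when $3\mid k$.

Suppose $\pi_2$ is dihedral. With probability $1/2$, the element $g_2$ lies outside a fixed axial subgroup, and then $y=-1$. Given such a $g_2$, the element $g_1$ is uniform on $A_4$, on $S_4$, or on an odd coset. By \eqref{eq:table}, $x>-1$ with conditional probability at least $1/2$. Hence $\PP(x>y)\geq1/4$.

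Suppose $G_1=D_n$ and $\abs Q\leq2$. By \eqref{eq:table}, $y$ has conditional mean $0$ and variance $1$ given $g_1$. For $n\neq3$, \eqref{eq:down1} and Lemma \ref{lem:circle} give $\PP(x>y)>1/5$. For $n=3$ the axial subgroup maps trivially to $Q$, so
\[
\PP(x>y)\geq\tfrac16\cdot\tfrac{11}{12}+\tfrac13\cdot\tfrac14=\tfrac{17}{72}.
\]

Suppose $G_1=D_{3m}$ and $Q=S_3$. At $g_1=k/3m\in C$, we have $y=0$ if $3\nmid k$. If $3\mid k$, then $y=-1$ or $3$, with probabilities $3/4$ and $1/4$. For $m=1$, which is case (c), this gives $\PP(x>y)=\frac16\cdot\frac34=\frac18$. For $m=2$ it gives $\frac1{12}(\frac34+2)=\frac{11}{48}$. For $m\geq3$, the $2m-1$ elements with $\abs k<m$ have $x>0$, and they contribute at least $\frac34\cdot\frac{2m-1}{6m}\geq\frac5{24}$. This proves (i).

\textbf{Both are dihedral.} Write $G_i=D_{n_i}$, with axial subgroups $C_i$.

First let $n_1=2$. Every subgroup of index $2$ in $G_1$ is axial, so the hypothesis implies that $N_2$ lies in no axial subgroup of $G_2$. If $n_2=2$, this forces $N_2=G_2$. If $n_2\geq3$, then $N_2$ strictly contains the non-trivial commutator subgroup of $G_2$, since $Q$ is abelian. In both cases $\abs{N_2}\geq4$, and
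\[
\PP(x>y)=\tfrac14\bigl(1-\abs{N_2}^{-1}\bigr)\geq\tfrac3{16}.
\]

Now let $n_1\geq3$. The groups $H_1=H\cap(C_1\times G_2)$ and $H_0=H\cap(C_1\times C_2)$ have indices $2$ and $4$ in $H$, and $H_1$ projects onto $C_1$. On $H_1\setminus H_0$ we have $y=-1$, and $g_1$ is uniform either on $C_1$ or on the complement of a subgroup of index $2$ in $C_1$. There $x>-1$ unless $g_1$ is the element of order $2$ in $C_1$. This has conditional probability at most $1/4$, giving $\PP(x>y)\geq3/16$, except in the second alternative with $n_1=6$.

In that remaining case $H_1\setminus H_0$ contributes $\frac14\cdot\frac23=\frac16$, and $g_1\neq1$ on it. Moreover $N_2\neq1$. Otherwise $G_2$ would be a non-cyclic quotient of $G_1$, the image of $C_1$ would be axial, and there would be a common quadratic extension. So the elements $(1,g_2)$ with $1\neq g_2\in N_2$ contribute at least a further $1/24$, for a total of at least $5/24$.
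\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sixth}]
According as zero, one or two of the representations are solvable polyhedral, use Theorem \ref{thm:nonsolvable}, Theorem \ref{thm:fifth}, or Theorem \ref{thm:solvable} together with \eqref{eq:sameK}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Icosahedral example}\label{subsec:ico}
We use the kind of pair considered by Walji \cite{Wa}. Let $\pi_1$ come from an icosahedral newform of weight one over $\QQ$, such as Buhler's form of level $800$ \cite{Bu}. Let $\pi_2$ come from its conjugate under an automorphism of $\CC$ moving $\sqrt5$. The adjoint lifts correspond to the two $3$-dimensional irreducible representations of the same group $A_5$, so $\pi_1,\pi_2$ are not twist-equivalent. Both $\Sigma_i$ correspond to its unique $5$-dimensional irreducible representation. We have $A_v>B_v$ on exactly one class of $5$-cycles, which has density $12/60$. Thus Theorem \ref{thm:fifth} is sharp.

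\subsection{Dihedral example}
Let $K$ be imaginary quadratic, and let $\psi,\psi'$ be ring class characters of orders $8$ and $4$ that generate a group of order $32$. Induce $\pi_1$ from $\psi$ and $\pi_2$ from $\psi\psi'$. Since $\sigma$ inverts ring class characters, $\Gamma=\{(z,\pm z):z^4=1\}$. Only $(1,-1)$ is counted in \eqref{eq:sameK}, so $\delta(S_*^>)=1/16$. Hence case (d) of Theorem \ref{thm:sixth} cannot be omitted, and Tsang's general bound is attained there too. The bound in Theorem \ref{thm:solvable}(ii) is attained in \cite[Section 6.3]{Ts}.

\subsection{An extremal distribution for the fourth moments}\label{subsec:limit}
Define a random point $(x,y)$ through $z=x-y$ and $w=x+y$, as follows. In the first two columns the stated mass is given to each sign.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|ccccc}
z&\pm\sqrt6&\pm\sqrt6&0&0&0&0&0\\
w&\frac12&3&-2&-1&0&2&3\\\hline
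\text{mass}&\frac2{15}&\frac1{30}&\frac{63}{480}&\frac{130}{480}&\frac{90}{480}&\frac{15}{480}&\frac{22}{480}
\end{array}
\]
All nine points lie in $[-1,3]^2$. Moments odd in $z$ vanish, and
\[
\EE\bigl(w,\ w^2,\ w^3,\ w^4,\ z^2,\ z^2w,\ z^2w^2,\ z^4\bigr)=(0,2,2,12,2,2,4,12).
\]
So all moments of total degree at most $4$ agree with those of the traces of two independent Haar-random elements of $\SO(3)$. Nevertheless $\PP(x>y)=1/6$. We do not expect this distribution to come from automorphic forms. It shows that Theorem \ref{thm:nonsolvable}(i) cannot be improved using only these moments, even together with the Ramanujan conjecture.

\end{document}
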